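\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\zo}{\{0,1\}}
\newcommand{\CC}{\mathsf{CC}}
\newcommand{\Maj}{\mathrm{Maj}}
\newcommand{\HW}{\mathrm{HW}}
\newcommand{\eps}{\varepsilon}

\title{The composition complexity of majority, by counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Lecomte, Ramakrishnan, and Tan: if
\[ \Maj_n = h(g_1,\ldots,g_m), \]
where each $g_j$ is a boolean function of at most $k \le n^{1-\eps}$ variables
and $h$ is arbitrary, then $m \ge \Omega(\frac nk \log k)$. Our argument gives
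the explicit bound
\[ m \ge \frac{1}{10}\cdot\frac nk\cdot\min\Big(\log k,\ \frac nk\Big) \]
for all $k \le n$, which extends the theorem to all $k \le n/\log n$.

The proof needs neither information theory nor partial functions. A random
$2$-coloring of the $g_j$ reduces majority to Hamming weight, and the bound for
Hamming weight comes from counting the values that $(g_1,\ldots,g_m)$ can take
as the variables are set to $0$ one at a time.
\end{abstract}

\section{Introduction}

Suppose that a function of $n$ bits must be evaluated from one-bit reports, each
prepared by someone who sees only $k$ of the bits. The number of reports needed
is a complexity measure that goes back to Hrube\v{s} and Rao~\cite{HR15}. We use
the terminology of Lecomte, Ramakrishnan, and Tan~\cite{LRT22}.

\begin{definition}[composition complexity]
For a function $f$ on $\zo^n$, let $\CC_k(f)$ be the least $m$ for which
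$f = h(g_1,\ldots,g_m)$, where $h$ is arbitrary and each \emph{inner function}
$g_j:\zo^n\to\zo$ depends on at most $k$ variables.
\end{definition}

For parity, $\lceil n/k\rceil$ reports suffice. For majority, the obvious scheme
cuts the input into blocks of size $k$ and reports the number of ones in each
block in binary, which takes $\lceil n/k\rceil\lceil\log(k+1)\rceil$ reports.
The main theorem of~\cite{LRT22} says that the logarithmic factor is unavoidable
when $k \le n^{1-\eps}$.

\subsection{This work}

We prove that theorem from scratch, in a slightly stronger form.

\begin{theorem}[main theorem]\label{thm:main}
For all integers $1\le k\le n$,
\[ \CC_k(\Maj_n) \ge \frac1{10}\cdot\frac nk\cdot\min\Big(\log k,\ \frac nk\Big). \]
In particular, if $0<\eps\le1$ and $k\le n^{1-\eps}$, then
$\CC_k(\Maj_n)\ge\frac{\eps}{10}\cdot\frac nk\log k$.
\end{theorem}

The bound in~\cite{LRT22} has $\log(n/k)$ as the second term of the minimum.
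With $n/k$ in its place, the block scheme is optimal up to an absolute constant
for all $2\le k\le n/\log n$. The whole proof consists of
Section~\ref{sec:maj} and Section~\ref{sec:general}.

\subsection{Motivation and implications}

As shown in~\cite{LRT22}, the case $k\approx\sqrt n$ implies the
$\Omega(n\log n)$ lower bound on the length of bounded-width branching programs
for majority~\cite{AM86,BPRS90}. The theorem also shows that expanding a
composition of local functions in the standard way cannot give depth-$3$ circuits
for majority of size $2^{o(\sqrt{n\log n})}$. Lecomte and
Ramakrishnan~\cite{LR26} recently presented circuits of size $2^{O(\sqrt n)}$,
so this is a real limitation of divide-and-conquer, and it is worth having a
simple explanation for it.

\subsection{Our techniques}

We keep the outline of~\cite{LRT22}, which is to prove a lower bound for the
Hamming weight function and then transfer it to majority. We replace the
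argument for each of the two steps. Below, $q$ bounds the number of inner
functions that query any one variable.

\paragraph{Counting outputs.}
For Hamming weight, \cite{LRT22} draws a random input and shows that the outputs
of the inner functions carry $2^{-O(q)}$ bits of information about each variable.
This requires locating a weight that is both likely and biased. We put no
distribution on the inputs, and only count the output vectors that can occur.
Setting a variable to $0$ destroys at least a $2^{-q}$ fraction of them, by a
one-line maximality argument. One vector survives all $n$ such steps, so
$2^m(1-2^{-q})^n\ge1$.

\paragraph{As many control variables as free variables.}
To extract the weight of some \emph{free} variables from majority, \cite{LRT22}
moves the threshold using \emph{control} variables that are never queried
together with the free ones. That proof has $\Omega(n)$ free variables and only
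$2^{O(q)}$ control variables. It therefore learns the weight only inside a
window, and needs a version of the information bound for partial functions. We
take $n2^{-O(q)}$ variables of each kind. This loss is harmless, since the
bound for Hamming weight already loses a factor $2^q$. In exchange we learn the
weight on every input, and can use that bound as it stands.

\subsection{Related work}

\paragraph{Ideas that we reuse.}
The closest work is~\cite{LRT22}, which contains the only previous proof that we
know of. Besides the outline and the control variables, we take from it the idea
of grouping by the outputs of the inner functions that do not query a given
variable, and then flipping that variable.

Finding two large sets of variables that are never read together is a classical
step in branching program lower bounds~\cite{AM86,BPRS90}. Doing so by a random
coloring is also standard; see Beame, Jayram, and Saks~\cite{BJS01}.
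Lemma~\ref{lem:sep} is an easy instance of that method. Our key lemma resembles
the inequalities of Kraft and Hansel~\cite{Han64} in form, but does not use them.

\paragraph{Other functions.}
Polynomially larger lower bounds are known for specially designed functions.
Hrube\v{s} and Rao~\cite{HR15} obtain them by counting subfunctions. Golovnev and
Gurumukhani~\cite{GG26}, who call the model oblivious local decision trees,
obtain them for sumset dispersers. Neither result applies to majority.

\section{Preliminaries}

\subsection{Locality}

Logarithms are in base $2$. For $x\in\zo^n$, let $|x|$ be its number of ones, and
let $x^{\oplus i}$ be $x$ with bit $i$ flipped. We write $\HW_n(x)=|x|$, and
$\Maj_n(x)=1$ if and only if $|x|\ge n/2$. A function $g$ \emph{queries}
variable $i$ if $g(x)\ne g(x^{\oplus i})$ for some $x$. It is \emph{$k$-local} if
it queries at most $k$ variables.

\subsection{Number of queries per variable}

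Given inner functions $g_1,\ldots,g_m$, let $J_i=\{j : g_j\text{ queries }i\}$
and $q_i=|J_i|$. If the inner functions are $k$-local, then
\begin{equation}\label{eq:queries}
q_1+\cdots+q_n\le mk.
\end{equation}
Majority depends on all of its variables, so in any composition computing it
every $q_i$ is at least $1$, and hence $mk\ge n$. Fixing some variables never
increases $q_i$ for the others.

\section{Rarely queried variables are expensive}

The following inequality charges each variable $2^{-q_i}$ inner functions. It
makes no assumption about locality.

\begin{lemma}[key lemma]\label{lem:key}
If $\HW_n=h(g_1,\ldots,g_m)$ with $g_1,\ldots,g_m:\zo^n\to\zo$, then
\[ m\ge\sum_{i=1}^n2^{-q_i}. \]
\end{lemma}

The proof is in Section~\ref{sec:key}. As a first application, which is not
needed for majority, the lemma shows that the block scheme for Hamming weight has
the optimal leading constant when $k$ and $n/k$ both tend to infinity.

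\begin{corollary}[composition complexity of $\HW_n$]\label{cor:hw}
For $2\le k\le n$, we have $\CC_k(\HW_n)\ge\frac nk(\log k-\log\log k)$.
\end{corollary}

\begin{proof}
Take a composition of $m$ functions that are $k$-local, and let $r=mk/n$. By
Lemma~\ref{lem:key}, convexity, and~\eqref{eq:queries}, we have $m\ge n2^{-r}$,
that is, $r2^r\ge k$. If $r<\log k-\log\log k$, then
$r2^r<\log k\cdot\frac{k}{\log k}=k$, a contradiction.
\end{proof}

\section{From Hamming weight to majority}\label{sec:maj}

Throughout this section, suppose that $\Maj_n=h(g_1,\ldots,g_m)$ with each $g_j$
being $k$-local, and let
\[ q=\frac{2mk}{n}\ge2. \]
Call variable $i$ \emph{light} if $q_i\le q$. By~\eqref{eq:queries}, at least
$n/2$ variables are light.

\subsection{Reduction toolkit}

\paragraph{Separating the variables.}
Call two disjoint sets of variables \emph{separated} if no inner function queries
a variable from each.

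\begin{lemma}[random coloring]\label{lem:sep}
If $qk\le n/4$, then there are separated sets $A,B$ of light variables with
$|A|=|B|\ge4^{-q}n/8$.
\end{lemma}

\begin{proof}
Color each inner function red or blue, uniformly and independently. Call a light
variable red if all inner functions that query it are red, and blue if they are
all blue. Every variable is queried, so none gets both colors, and the red
variables are separated from the blue ones.

A light variable shares an inner function with at most $qk\le n/4$ variables,
itself included. So there are at least $\frac n2\cdot\frac n4$ ordered pairs
$(i,i')$ of light variables with $J_i\cap J_{i'}=\emptyset$. For each such pair,
$i$ is red and $i'$ is blue with probability $2^{-q_i-q_{i'}}\ge4^{-q}$. Hence
some coloring has
\[ \#\{\text{red variables}\}\cdot\#\{\text{blue variables}\}\ge4^{-q}n^2/8. \]
Each factor is at most $n$, so each is at least $4^{-q}n/8$. Trim the larger set
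to the size of the smaller.
\end{proof}

\paragraph{Reading off the weight.}
We use $A$ as the free variables and $B$ as the control variables.

\begin{lemma}[control variables]\label{lem:control}
Let $A,B$ be separated sets of size $s$. Then the variables outside $A\cup B$ can
be fixed so that the outputs of the inner functions that query $A$ determine the
Hamming weight of the input on $A$.
\end{lemma}

\begin{proof}
Fix the other $n-2s$ variables so that exactly
$\lceil(n-2s)/2\rceil=\lceil n/2\rceil-s$ of them are ones. On
$(a,b)\in\zo^A\times\zo^B$, majority now equals $1$ if and only if
$|a|+|b|\ge s$. The inner functions that query $A$ depend only on $a$, and the
rest depend only on $b$.

Suppose that the former give the same outputs on $a$ and $a'$, where $|a|<|a'|$.
Choose $b$ with $|b|=s-|a'|$. Then all inner functions give the same outputs on
$(a,b)$ and $(a',b)$. But majority is $0$ on the first input and $1$ on the
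second, a contradiction.
\end{proof}

\subsection{A lower bound for majority}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Recall that $m=\frac q2\cdot\frac nk$. If $qk>n/4$, then $m>\frac18(n/k)^2$ and
the bound holds.

Otherwise, take $A,B$ from Lemma~\ref{lem:sep}. By Lemma~\ref{lem:control},
$\HW_{|A|}$ is a composition of at most $m$ inner functions in which each
variable is queried at most $q$ times. Lemma~\ref{lem:key} gives
\[ \frac q2\cdot\frac nk=m\ge2^{-q}|A|\ge8^{-q}\cdot\frac n8. \]
Thus $k\le4q\cdot8^q\le32^q$, where we used $4q\le4^q$ for $q\ge2$. So
$q\ge\frac15\log k$, and $m\ge\frac1{10}\cdot\frac nk\log k$.

Finally, if $k\le n^{1-\eps}$, then $n/k\ge n^\eps\ge k^\eps\ge\eps\log k$, which
gives the second statement.
\end{proof}

\section{Proof of Lemma~\ref{lem:key}}\label{sec:key}

\subsection{Warmup: a single block}

Let $n=2^m-1$, and let $g_1,\ldots,g_m$ be the binary digits of $|x|$, so that
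$q_i=m$ for all $i$. All $2^m$ output vectors occur. Once we set $x_n=0$, the
vector representing the largest weight can no longer occur, so we lose a
$2^{-q_n}$ fraction of the vectors. In a general composition, the output vectors
split into groups of size at most $2^{q_n}$, and each group loses its top vector
in the same way.

\subsection{General case}\label{sec:general}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Write $G(x)=(g_1(x),\ldots,g_m(x))$. For $0\le i\le n$, let
\[ V_i=\{G(x) : x\in\zo^n,\ x_{i+1}=\cdots=x_n=0\}, \]
so that $\{G(0^n)\}=V_0\subseteq V_1\subseteq\cdots\subseteq V_n\subseteq\zo^m$.
We claim that for $1\le i\le n$,
\begin{equation}\label{eq:shrink}
|V_{i-1}|\le(1-2^{-q_i})\,|V_i|.
\end{equation}
Group the vectors of $V_i$ by their coordinates outside $J_i$. A group has at
most $2^{q_i}$ vectors, so there are at least $2^{-q_i}|V_i|$ groups. It suffices
to find in each group a vector that is not in $V_{i-1}$.

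Take a vector $v$ that maximizes $h(v)$ within its group. Suppose that
$v\in V_{i-1}$, say $v=G(x)$ with $x_i=\cdots=x_n=0$. Then $G(x^{\oplus i})$ lies
in $V_i$ and agrees with $v$ outside $J_i$, so it is in the same group. But
$h(G(x^{\oplus i}))=|x|+1>h(v)$, contradicting maximality. This
proves~\eqref{eq:shrink}.

Applying~\eqref{eq:shrink} for every $i$, and using $1-t\le2^{-t}$ for $t\ge0$,
we get
\[ 1=|V_0|\le2^m\prod_{i=1}^n(1-2^{-q_i})\le2^{\,m-\sum_i2^{-q_i}}. \qedhere \]
\end{proof}

\section{Conclusion}

The argument leaves two natural questions.

\paragraph{The leading constant.}
Corollary~\ref{cor:hw} is asymptotically exact, while the reduction from majority
loses a constant factor. Is $\CC_k(\Maj_n)=(1+o(1))\frac nk\log k$ when, say,
$k=\lfloor\sqrt n\rfloor$?

\paragraph{Very large locality.}
Once $m$ is a large enough multiple of $(n/k)^2$, every pair of variables can
share an inner function, and then no nonempty separated sets exist. Determining
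$\CC_k(\Maj_n)$ for $k\gg n/\log n$ therefore calls for a different reduction.
Lemma~\ref{lem:key} itself remains valid in that range.

\begin{thebibliography}{BPRS90}

\bibitem[AM86]{AM86}
N.~Alon and W.~Maass.
Meanders, Ramsey theory and lower bounds for branching programs.
In \emph{FOCS}, 1986. Journal version: Meanders and their applications in lower
bounds arguments, \emph{J. Comput. Syst. Sci.} 37:118--129, 1988.

\bibitem[BJS01]{BJS01}
P.~Beame, T.~S. Jayram, and M.~Saks.
Time-space tradeoffs for branching programs.
\emph{J. Comput. Syst. Sci.} 63(4):542--572, 2001.

\bibitem[BPRS90]{BPRS90}
L.~Babai, P.~Pudl\'ak, V.~R\"odl, and E.~Szemer\'edi.
Lower bounds to the complexity of symmetric Boolean functions.
\emph{Theoret. Comput. Sci.} 74(3):313--323, 1990.

\bibitem[GG26]{GG26}
A.~Golovnev and M.~Gurumukhani.
Sumset structure in local computation.
arXiv:2609.22732, 2026.

\bibitem[Han64]{Han64}
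G.~Hansel.
Nombre minimal de contacts de fermeture n\'ecessaires pour r\'ealiser une
fonction bool\'eenne sym\'etrique de $n$ variables.
\emph{C. R. Acad. Sci. Paris} 258:6037--6040, 1964.

\bibitem[HR15]{HR15}
P.~Hrube\v{s} and A.~Rao.
Circuits with medium fan-in.
In \emph{CCC}, 2015.

\bibitem[LR26]{LR26}
V.~Lecomte and P.~Ramakrishnan.
Optimal shallow circuits for majority.
arXiv:2609.34029, 2026.

\bibitem[LRT22]{LRT22}
V.~Lecomte, P.~Ramakrishnan, and L.-Y. Tan.
The composition complexity of majority.
In \emph{CCC}, LIPIcs 234, pages 19:1--19:26, 2022. arXiv:2205.02374.

\end{thebibliography}

\end{document}
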